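# The Knop–Sahi difference equations from a single binomial coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop and Sahi proved that the interpolation Jack polynomials are the eigenfunctions of a difference analogue $D$ of the Sekiguchi–Debiard operator. We give a short, self-contained proof for all admissible values of the parameter. It uses neither Sahi's interpolation theorem nor the triangularity of $D$ on monomials. Instead, we write the polynomials down by applying Lagrange polynomials in $D$ to one binomial coefficient. Existence, uniqueness and the difference equations then follow together.

## 1. The theorem

Fix $n\ge1$, a field $F$ of characteristic zero, and $r\in F$ such that

$$p+qr\neq0\qquad\text{for all integers } p\ge1,\ 0\le q<n. \tag{H}$$

This is the hypothesis of Knop and Sahi [KS], where $r$ is a complex number or an indeterminate. It allows $r=0$.

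Let $t$ be an indeterminate. Let $\Lambda$ be the space of symmetric polynomials in $x_1,\dots,x_n$ over $F(t)$, and $\Lambda_{\le d}$ the subspace of those of degree at most $d$.

A *partition* is an integer vector $\mu$ with $\mu_1\ge\dots\ge\mu_n\ge0$. We write $\nu\subseteq\mu$ if $\nu_i\le\mu_i$ for all $i$, and $|x|=x_1+\dots+x_n$ for any vector $x$. Put

$$\delta=(n-1,\dots,1,0),\qquad \rho=r\delta,\qquad \bar\mu=\mu+\rho,\qquad E_\mu=\prod_{i=1}^n(t+\bar\mu_i).$$

Let $T_i$ be the shift $x_i\mapsto x_i-1$, and let $a(x)=\det(x_i^{\delta_j})=\prod_{i<j}(x_i-x_j)$. The Knop–Sahi operator is

$$D=a(x)^{-1}\Delta,\qquad \Delta=\det(\Delta_{ij}),\qquad \Delta_{ij}=(x_i+t)(x_i+r)^{\delta_j}-x_i^{\delta_j+1}T_i .$$

Entries in different rows commute, so the determinant is well defined.

**Theorem.**

**(a)** *For each partition $\lambda$ there is a unique $N_\lambda\in\Lambda_{\le|\lambda|}$ such that*

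$$N_\lambda(\bar\lambda)=1,\qquad N_\lambda(\bar\mu)=0\quad\text{for all partitions }\mu\ne\lambda\text{ with }|\mu|\le|\lambda|. \tag{1}$$

*It does not depend on $t$. The $N_\lambda$ with $|\lambda|\le d$ form a basis of $\Lambda_{\le d}$.*

**(b)** *We have $DN_\lambda=E_\lambda N_\lambda$, and the $E_\lambda$ are pairwise distinct. Thus $D$ is diagonalizable on $\Lambda$ with distinct eigenvalues.*

**(c)** *With $d=|\lambda|$,*

$$N_\lambda=\Bigg(\prod_{|\nu|=d,\ \nu\neq\lambda}\frac{D-E_\nu}{E_\lambda-E_\nu}\Bigg)\binom{|x|-|\rho|}{d}. \tag{2}$$

The polynomial $P_\lambda^{r\delta}$ of [KS] is by definition $c_\lambda N_\lambda$, where

$$c_\lambda=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+1+r(\lambda'_j-i)\big)$$

and $\lambda'$ is the conjugate partition. By (H), $c_\lambda\ne0$. So (b) is the main theorem of Knop and Sahi [KS, Theorem 4.4], at full strength. Part (a) is the case $\rho=r\delta$ of Sahi's interpolation theorem ([Sa], [KS, Theorem 2.1]).

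## 2. Earlier proofs, and what is new

The original proof of (b) uses two elementary properties of $D$. It does not raise degrees, and its coefficients have a cut-off property at the points $\bar\mu$. The proof also needs three further results:

- the interpolation theorem, proved by induction on the degree and the number of variables [KS, Theorem 2.1];
- the coefficient of the monomial symmetric polynomial $m_\lambda$ in $P_\lambda^{r\delta}$, found by a second such induction [KS, Theorem 2.2];
- the triangularity of $D$ in the dominance order [KS, Lemma 4.2].

Later work on this theorem and its analogues gives other routes.

- Knop [K1, Theorem 3.6] and Okounkov [Ok, §3] treat $q$-analogues and find the eigenvalue by evaluating at $\bar\lambda$. Applied to $D$, this removes the last two results above but still requires the interpolation theorem. It is the simplest earlier route I know.
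- Rains [Ra, §3] treats type $BC$ and starts from the eigenfunctions. He avoids the interpolation theorem, but uses dominance triangularity, a nested induction on partitions, and the Zariski density of the nodes.
- Knop [K2, §3] works with the first-order operator for multiplicity free spaces. He takes interpolation at one parameter value as an axiom and extends it by deformation.
- Shibukawa [Sh] derives the equations from twisted Pieri formulas for Jack polynomials.

**What is new** is the use of formula (2) to construct the polynomials. The binomial coefficient in (2) already has the right degree and vanishes at every $\bar\mu$ with $|\mu|<d$. It remains only to separate the partitions of size $d$, and $D$ does this without raising the degree.

As a result, none of the three further results is needed. The proof has no induction on $n$ or on partitions, no ordering of monomials, and no density or continuity argument. Beyond the two elementary properties of $D$, it uses only a dimension count and the distinctness of the $E_\mu$, which is itself part of the statement.

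Several ingredients are borrowed, and all those used are proved below. The cut-off argument is from [KS, Lemma 4.3], and the final evaluation step is that of [K1, Ok]. Lagrange polynomials in an operator are a familiar device in the theory of Macdonald polynomials, where they are applied to $m_\lambda$. The identity $\sum_{|\lambda|=d}N_\lambda=\binom{|x|-|\rho|}{d}$ is known as a consequence of the theory ([OO, §5], [K2, §3]), so (2) is easy once (a) and (b) are available. To my knowledge it has not been used to prove them.

The argument is specific to $\rho=r\delta$, the setting of the difference equations. It does not reprove Sahi's interpolation theorem for other $\rho$.

## 3. Proof of the theorem

### Step 1. $D$ maps $\Lambda_{\le d}$ to itself

In $\Delta_{ij}x_i^m=(x_i+t)(x_i+r)^{\delta_j}x_i^m-x_i^{\delta_j+1}(x_i-1)^m$ the highest powers cancel. So $\Delta_{ij}$ raises degrees by at most $\delta_j$, and $\Delta$ raises them by at most $|\delta|=\deg a$.

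Exchanging two variables exchanges two rows of the determinant. Hence for symmetric $f$ the polynomial $\Delta f$ is skew-symmetric, and $\Delta f/a$ is a symmetric polynomial of degree at most $\deg f$.

### Step 2. If $f\in\Lambda$ vanishes at $\bar\nu$ for all partitions $\nu\subsetneq\mu$, then $(Df)(\bar\mu)=E_\mu f(\bar\mu)$

Row $i$ of the determinant is a combination of two Vandermonde rows, with nodes $x_i+r$ and $x_i$. Expand by multilinearity, and use that $a$ is unchanged when $r$ is subtracted from every variable. This gives

$$a(x)\,(Df)(x)=\sum_{I\subseteq\{1,\dots,n\}}\ \prod_{i\in I}(-x_i)\prod_{i\notin I}(x_i+t)\cdot a(x-r\varepsilon_I)\,f(x-\varepsilon_I), \tag{3}$$

where $\varepsilon_I$ is the indicator vector of $I$.

Put $x=\bar\mu$. The term $I=\emptyset$ is $a(\bar\mu)E_\mu f(\bar\mu)$. Every other term vanishes, because one of the following holds:

- $\mu-\varepsilon_I$ is a partition. Then $f(x-\varepsilon_I)=0$.
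- $n\in I$ and $\mu_n=0$. Then $x_n=0$.
- For some $i<n$ we have $i\in I$, $i+1\notin I$ and $\mu_i=\mu_{i+1}$. Then $x_i-r=x_{i+1}$, so $a(x-r\varepsilon_I)=0$.

If $r\ne0$, then $a(\bar\mu)=\prod_{i<j}\big(\mu_i-\mu_j+r(j-i)\big)$ is nonzero by (H), and we divide by it.

If $r=0$, cancel $a(x)$ from (3) before putting $x=\mu$. A term with $I\neq\emptyset$ again vanishes. Either $\mu_i=0$ for some $i\in I$, or $\mu-\varepsilon_I$ is a permutation of a partition $\nu\subsetneq\mu$, and then $f(\mu-\varepsilon_I)=f(\nu)=0$.

### Step 3. The $E_\mu$ are pairwise distinct

Let $j$ be the last index at which two partitions $\lambda\ne\mu$ differ, say $\lambda_j>\mu_j$. If $E_\lambda=E_\mu$, then cancelling the factors with index greater than $j$ shows that $\bar\mu_j=\bar\lambda_i$ for some $i\le j$. This says $(\lambda_i-\mu_j)+r(j-i)=0$ with $\lambda_i-\mu_j\ge1$, contrary to (H).

### Step 4. The construction

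Let $V_d$ be the space of $f\in\Lambda_{\le d}$ that vanish at all $\bar\nu$ with $|\nu|<d$. By Step 2,

$$(Df)(\bar\mu)=E_\mu f(\bar\mu)\qquad\text{for } f\in V_d,\ |\mu|\le d. \tag{4}$$

Together with Step 1, this shows that $DV_d\subseteq V_d$.

The polynomial $B_d=\binom{|x|-|\rho|}{d}$ is symmetric of degree $d$, and $B_d(\bar\mu)=\binom{|\mu|}{d}$. So $B_d\in V_d$, and $B_d(\bar\mu)=1$ whenever $|\mu|=d$.

For $|\lambda|=d$, **define** $N_\lambda$ by (2), which Step 3 permits. Then $N_\lambda\in V_d$. For $|\mu|=d$, applying (4) to each factor of (2) gives

$$N_\lambda(\bar\mu)=\prod_{|\nu|=d,\ \nu\ne\lambda}\frac{E_\mu-E_\nu}{E_\lambda-E_\nu}=\begin{cases}1,&\mu=\lambda,\\0,&\mu\ne\lambda.\end{cases}$$

Thus $N_\lambda$ satisfies (1).

By (1), the matrix $\big(N_\lambda(\bar\mu)\big)_{|\lambda|,|\mu|\le d}$ is unitriangular when partitions are listed by size. Its number of rows is $\dim\Lambda_{\le d}$, because the $m_\lambda$ with $|\lambda|\le d$ form a basis of that space. Hence these $N_\lambda$ also form a basis, and

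$$\text{an element of }\Lambda_{\le d}\text{ is determined by its values at the }\bar\mu\text{ with }|\mu|\le d. \tag{5}$$

In particular, $N_\lambda$ is the unique solution of (1). In the monomial basis, (1) is a linear system over $F$, so its unique solution has coefficients in $F$. This proves (a) and (c).

Finally, take $d=|\lambda|$. By (4), the elements $DN_\lambda$ and $E_\lambda N_\lambda$ of $\Lambda_{\le d}$ agree at all $\bar\mu$ with $|\mu|\le d$. By (5) they are equal. With Step 3, this proves (b). ∎

**Example.** For $n=2$, formula (3) gives $DB_2=t(t+r+2)B_2+x_1x_2$. Here $E_{(2,0)}=t(t+r+2)$ and $E_{(1,1)}-E_{(2,0)}=1+r$. So (2) yields $N_{(1,1)}=x_1x_2/(1+r)$.

## 4. Consequences

The proof of the main theorem is complete. We now check that the standard consequences drawn in [KS] also follow, without citing the results we bypassed.

The coefficients of the powers of $t$ in $D$ commute, since all of them are diagonal in the basis $(N_\lambda)$. This is [KS, Corollary 4.5].

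**Corollary 1** (extra vanishing, [KS, Theorem 5.2]). *$N_\lambda(\bar\mu)=0$ unless $\lambda\subseteq\mu$.*

*Proof* (as in [Ra, §3]). Suppose $N_\lambda(\bar\mu)\ne0$. Choose a partition $\nu\subseteq\mu$, minimal under inclusion, with $N_\lambda(\bar\nu)\neq0$. Step 2 and (b) give $E_\nu N_\lambda(\bar\nu)=E_\lambda N_\lambda(\bar\nu)$. By Step 3, $\nu=\lambda$. ∎

For $\alpha,\beta\in\mathbb Z^n$, write $\alpha\le\beta$ if $\alpha_1+\dots+\alpha_i\le\beta_1+\dots+\beta_i$ for all $i$. The Sekiguchi–Debiard operator is

$$D^{\circ}=a(x)^{-1}\det\Big(x_i^{\delta_j}\big(t+r\delta_j+x_i\,\partial/\partial x_i\big)\Big).$$

As in [Ma] and [KS], the Jack polynomial $P^{(1/r)}_\lambda$ is defined as the eigenfunction of $D^\circ$ of the form $m_\lambda+\sum_{\mu<\lambda}u_\mu m_\mu$.

**Corollary 2** ([KS, Corollaries 4.6 and 4.7]). *The polynomial $P_\lambda^{r\delta}=c_\lambda N_\lambda$ has the form $m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu$. Its top homogeneous component is $P_\lambda^{(1/r)}$.*

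*Proof. The leading monomial.* Keeping one more term in Step 1 gives

$$\Delta_{ij}x_i^m=(t+r\delta_j+m)\,x_i^{m+\delta_j}+\text{lower powers of }x_i. \tag{6}$$

Every permutation of $\delta$ other than $\delta$ itself is $<\delta$. Hence

$$\Delta x^\alpha=\prod_i(t+\alpha_i+\rho_i)\,x^{\alpha+\delta}+\cdots,\qquad a\,x^\alpha=x^{\alpha+\delta}+\cdots,$$

where the omitted exponents are $<\alpha+\delta$.

Let $\kappa$ be any maximal exponent occurring in $N_\lambda$. By symmetry it is a partition. Comparing coefficients of $x^{\kappa+\delta}$ in $\Delta N_\lambda=E_\lambda\, aN_\lambda$ gives $E_\kappa=E_\lambda$, so $\kappa=\lambda$. Thus a nonzero multiple $M_\lambda$ of $N_\lambda$ has the form $m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu$.

*The top component.* By (6), $D-D^\circ$ lowers degrees. So the top component of $M_\lambda$ is an eigenfunction of $D^\circ$ with eigenvalue $E_\lambda$. These top components form a basis of $\Lambda$ and have distinct eigenvalues. Each is therefore the unique eigenfunction of its form, namely $P^{(1/r)}_\lambda$.

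*The constant.* It remains to show that $M_\lambda(\bar\lambda)=c_\lambda$. We remove the first column of $\lambda$, as in [KS, §2], and use induction on $|\lambda|$ for all $n$ at once. The case $\lambda=0$ is trivial.

Let $\lambda$ have $\ell\ge1$ nonzero parts, and put $\nu=(\lambda_1-1,\dots,\lambda_\ell-1)$. A superscript $(\ell)$ will denote objects in $\ell$ variables, for which (H) still holds. We claim that

$$M_\lambda(y_1+\rho_\ell,\dots,y_\ell+\rho_\ell,\rho_{\ell+1},\dots,\rho_n)=y_1\cdots y_\ell\;M^{(\ell)}_\nu(y_1-1,\dots,y_\ell-1).$$

Both sides are symmetric in $y$, have degree $|\lambda|$, and contain $y^\lambda$ with coefficient $1$. Both vanish at $y=\mu+\rho^{(\ell)}$ whenever $|\mu|\le|\lambda|$ and $\mu\ne\lambda$. Indeed, the left side becomes $M_\lambda(\bar\mu)$, while on the right either $y_\ell=\mu_\ell=0$ or (1) applies to $M_\nu^{(\ell)}$. By (5), both sides are multiples of $N^{(\ell)}_\lambda$, so they are equal.

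Evaluating at $y=\lambda+\rho^{(\ell)}$ gives

$$M_\lambda(\bar\lambda)=c_\nu\prod_{i\le\ell}\big(\lambda_i+r(\ell-i)\big)=c_\lambda .\qquad∎$$
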